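# Probability-free superhedging of all Borel claims: two limits suffice, one does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk proved that the superhedging price of a time-superinvariant claim on one continuous price path is its Wiener expectation. We remove the invariance assumption and allow any number of assets. If two successive limits of simple strategies are allowed, the price of every positive Borel claim is the supremum of its expectations over all local martingale measures. This is optimal: the statement fails for Vovk's original price and for the one-limit price of Perkowski and Prömel. We also disprove the conjecture that those two prices coincide. For the original price, we extend Vovk's theorem to bounded Borel claims that depend on calendar time through a locally finite set of dates.

## 1. Introduction

### Setting

Let $\Omega$ be the space of continuous $\omega:[0,\infty)\to\mathbb R^d$ with $\omega_0=0$, with the locally uniform topology and the raw natural filtration. "Positive" means $\ge0$.

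As in [V12], a *simple strategy* is $G=\sum_n h_n1_{(\tau_n,\tau_{n+1}]}$, where the stopping times $\tau_n$ increase to $\infty$ on every path and $h_n$ is bounded and $\mathcal F_{\tau_n}$-measurable. Its gain is written $G\cdot\omega$. Let $\mathcal K_\lambda$ be the set of processes $c+G\cdot\omega$, $c\le\lambda$, that are positive on all paths.

A process $S$ *superhedges* $F:\Omega\to[0,\infty]$ if $\liminf_{t\to\infty}S_t(\omega)\ge F(\omega)$ for every $\omega$. Let $\overline{\mathbb E}_i(F)$ be the infimum of the $\lambda$ for which $F$ has a superhedge of the following form.

- $i=0$ (Vovk [V12]): $S=\sum_nK^n$, with $K^n\in\mathcal K_{\lambda_n}$ and $\sum\lambda_n\le\lambda$.
- $i=1$ (Perkowski–Prömel [PP], [BCHPP]): $S_t=\liminf_kK^k_t$, with $K^k\in\mathcal K_\lambda$.
- $i=2$: $S_t=\liminf_m\liminf_kK^{m,k}_t$, with $K^{m,k}\in\mathcal K_\lambda$.

Put $\overline{\mathbb P}_i(E)=\overline{\mathbb E}_i(1_E)$. All three prices are countably subadditive. If $F$ depends only on $\omega|_{[0,T]}$, they equal their finite-horizon versions, as one sees by stopping the path at $T$.

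Let $\mathcal M$ be the set of local martingale measures on $\Omega$. Fatou's lemma gives
$$\overline{\mathbb E}_0(F)\ge\overline{\mathbb E}_1(F)\ge\overline{\mathbb E}_2(F)\ge\sup_{P\in\mathcal M}\mathbb E_PF.\tag{1}$$

### Known results

A *time change* is a continuous increasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Vovk's main theorem [V12, Theorem 6.3] says that for $d=1$ and positive Borel $F$ with $F(\omega\circ f)\le F(\omega)$ for all time changes, $\overline{\mathbb E}_0(F)=\int F\,dW$. Here $W$ is Wiener measure.

The strongest later results I know of use a finite horizon and more strategies than $\overline{\mathbb E}_0$ allows.

- **One limit.** Beiglböck, Cox, Huesmann, Perkowski and Prömel [BCHPP] prove duality for $d=1$ and upper semicontinuous functions of the time-normalized path and of its quadratic variation at finitely many dates. Bartl, Kupper, Prömel and Tangpi [BKPT] treat limits inferior of continuous claims on $\sigma$-compact sets of paths.
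- **Transfinitely many limits.** For $d=1$, Vovk [V16] treats lower semicontinuous claims, and Bartl, Kupper and Neufeld [BKN] treat Borel claims when the path and its quadratic variation are confined to a $\sigma$-compact set. Cheridito, Kiiski, Prömel and Soner [CKPS] treat Borel claims on sets of càdlàg paths closed in the $S$-topology.

Several of these papers also allow static option positions or prediction sets, which are not considered here.

Whether the inequalities $\overline{\mathbb P}_0\ge\overline{\mathbb P}_1\ge\sup_PP$ are equalities was left open in [BKPT, Remark 2.8]. The equality $\overline{\mathbb P}_0=\overline{\mathbb P}_1$ is conjectured in [BCHPP, Remark 3.2]. Duality for $\overline{\mathbb E}_0$ and lower semicontinuous claims was left open in [V16].

### New results

**Theorem A.** For every $d\ge1$ and every Borel (or upper semianalytic) $F:\Omega\to[0,\infty]$,
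$$\overline{\mathbb E}_2(F)=\sup_{P\in\mathcal M}\mathbb E_PF .$$
If $F$ is bounded, a single pathwise Itô integral with exactly this initial capital stays positive and superhedges $F$, outside a $\overline{\mathbb P}_2$-null set.

No invariance, regularity or compactness is assumed, and the horizon is infinite. Since (1) persists under further limits, the transfinite hierarchy of [V16, BKN] gives no better prices after its second level.

The next theorem keeps Vovk's original price.

**Theorem B.** Let $d=1$ and $0=t_0<t_1<\dots\to\infty$. Let $F\ge0$ be bounded and Borel, with $F(\omega\circ f)=F(\omega)$ for every time change $f$ that fixes all the $t_i$. Then $\overline{\mathbb E}_0(F)=\sup_{P\in\mathcal M}\mathbb E_PF$.

This covers bounded Borel functions of prices, running extrema and realized variances at fixed dates. Such claims are outside the scope of [V12], as its Remark 6.6 notes.

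Neither theorem extends to all Borel claims with fewer limits.

**Theorem C.** There are sets depending only on $\omega|_{[0,1]}$ with the following properties.

(a) For each $\eta>0$, an open set $U$ with $\overline{\mathbb P}_0(U)=1$ and $\overline{\mathbb P}_1(U)\le\eta$.

(b) A Borel set $E$ with $\overline{\mathbb P}_1(E)=1$ and $\overline{\mathbb P}_2(E)=0$. In particular, $P(E)=0$ for all $P\in\mathcal M$.

The set $U$ is invariant under time changes fixing a convergent sequence of dates. So the condition $t_i\to\infty$ in Theorem B cannot be dropped.

Theorem A uses Choquet's capacitability argument, as do [V09, BKN, CKPS]. That argument needs continuity of the price from below, which the transfinite closure has by construction. Sections 2 and 3 supply it without that closure.

## 2. A pathwise integral for all predictable integrands

In Sections 2–4, *null* means $\overline{\mathbb P}_2$-null and *typically* means outside a null set. A process is *adapted* if it is Borel in $(t,\omega)$ and depends only on $\omega|_{[0,t]}$. Write $X_T^*=\sup_{t\le T}|X_t|$. We use two conventions.

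First, boundedness of bets is immaterial: a finite bet can be postponed, by repeating the same stopping time, until its index exceeds its size. So simple strategies can be added, stopped, and chosen measurably from a countable list at a stopping time.

Second, let $Z$ be adapted and typically continuous. Take the running supremum of $\arctan Z_q$ over rational $q<t$ and remove its jumps. The result is adapted and continuous on every path. Hence first passage times of $Z$ typically agree with stopping times, and we always use these versions.

### Quadratic variation

We recall Vovk's construction in the form we need. Let $\pi_n$ consist of the times of the successive moves of $\omega$ of size $2^{-l}$, for all $l\le n$. Let $\omega^{(n)}$ be $\omega$ frozen at the preceding point of $\pi_n$, so that $|\omega-\omega^{(n)}|\le2^{1-n}$. Put $Q^n_t=\sum_{\pi_n}\Delta\omega\,\Delta\omega^\top$, with increments stopped at $t$. For $h\in\mathbb R^d$,
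$$(h^\top\omega)^2-h^\top Q^nh=\big(2(h^\top\omega^{(n)})h\big)\cdot\omega.\tag{2}$$

Thus an entry $N$ of $Q^{n+1}-Q^n$ is the gain of a strategy of size $O(2^{-n})$ that is constant on the cells of $\pi_{n+1}$. For a suitable constant $C$,
$$N^2-\sum_{\pi_{n+1}}(\Delta N)^2+C4^{-n}\big(R^2-|\omega|^2+\operatorname{tr}Q^{n+1}\big)$$
is a simple capital process that dominates $N^2$ until $|\omega|$ reaches $R$. So the event that $|N|$ reaches $2^{-n/2}$ before then has price at most $CR^22^{-n}$.

By Borel–Cantelli, $Q^n$ typically converges to a continuous adapted $Q$ with positive semidefinite increments. Moreover, $|Q^n-Q|\le2^{-n/3}$ on $[0,T]$ for all $n\ge k_0$, where $k_0=k_0(\omega,T)$ is typically finite.

Put $A_t=t+\operatorname{tr}Q_t$ and let $a=dQ/dA$ be the left derivative. Define
$$\langle G,H\rangle_t=\int_0^tG^\top aH\,dA,\qquad \|H\|_t^2=\langle H,H\rangle_t .$$
Expressions that are undefined are set to $0$. An *integrand* is an adapted $\mathbb R^d$-valued $H$ such that typically $\|H\|_t<\infty$ for all $t$.

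**Lemma 1.** Let $G$ be simple, $X=G\cdot\omega$ and $k\ge1$.

(i) There is a simple $\Gamma_kG$ with $|\Gamma_kG-2XG|\le2^{-k}$ such that, whenever $k_0\le k$,
$$\big(X^2-\|G\|^2-\Gamma_kG\cdot\omega\big)^*_T\le2^{-k}.$$

(ii) Let $2^{-k}<b^2$ and $r\in\mathbb N$. Some process in $\mathcal K_{2^{-r}}$ equals $1$ from time $T$ on, on the set $\{k_0\le k,\ \|G\|_T\le b,\ X^*_T\ge2rb\}$.

*Proof.* (i) On the $i$th holding interval, $X=\beta+h^\top\omega$, where $\beta,h$ are known at its start and $|h|\le c_i$. There we use the strategy $2(\beta+h^\top\omega^{(n)})h$, with $n\ge k$ so large that $4c_i^22^{-n/3}\le2^{-k-i}$. Apply (2) and sum the errors.

(ii) Let $G_i$ be $G$ restricted to the $i$th successive move of $X$ of size $2b$. On the given set, $2b^2+\Gamma_kG_i\cdot\omega>(G_i\cdot\omega)^2$. This process, stopped at $0$ or $4b^2$, therefore doubles during that move. Reinvest $r$ times. ∎

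**Proposition 2.** For every integrand $H$ there are simple $G^n$ and an adapted process $H\cdot\omega$ such that typically, for all $T$,
$$\|G^n-H\|_T\to0,\qquad (G^n\cdot\omega-H\cdot\omega)^*_T\to0 .$$
This determines $H\cdot\omega$ outside a null set.

Nutz [N] obtains a pathwise integral of general predictable integrands from averages like those in Step 1, using medial limits. Here we instead merge the approximations so that the whole sequence converges.

*Proof.* **Step 1: simple $H^k$ with $\|H^k-H\|_T\to0$ typically.** Suppose first that $H$ is bounded. Let $\rho_i$ be the time at which $A$ reaches $i/k$. On $(\rho_i,\rho_{i+1}]$, for $1\le i<k^2$, let $H^k$ be the $dA$-average of $H$ over $(\rho_{i-1},\rho_i]$. Elsewhere let $H^k=0$. In the clock $A$ these operators are $L^2$ contractions that converge strongly to the identity.

In general, let $H^{m,k}$ approximate $H^{(m)}=H1_{|H|\le m}$ in this way. Let $\mu_k(t)$ be the largest $m\le k$ such that $\|H^{i,k}-H^{(i)}\|_t<2^{-i}$ for all $1\le i\le m$. It decreases in $t$, and $\mu_k(T)\to\infty$. Let $H^k$ follow $H^{\mu_k(t),k}$, with $H^{0,k}=0$. Then
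$$\|H^k-H\|_T\le\sum_{i\ge\mu_k(T)}2^{-i}+\|H1_{|H|>\mu_k(T)}\|_T\to0 .$$

**Step 2: merging.** Put
$$e_n(t)=2^{-n}+\sup_{k\ge n}\|H^k-H\|_t,\qquad I_{n,j}=\{t:2^{-j}\le e_n(t)<2^{1-j}\}.$$
Typically $e_n$ is continuous and increasing in $t$, and decreases to $0$ in $n$.

For each $j\ge1$ we define a simple strategy $L^j$. Its *checkpoints* are the times at which $\|H\|^2$ reaches $i4^{-j}$, for $0\le i<8^j$. At a checkpoint at which it has no *leader*, it takes as leader the least $b$ with $e_b<2^{-j}$, if there is one. It copies $H^b$ until $e_b$ reaches $2^{1-j}$, and then drops the leader. Without a leader it holds nothing.

Fix $T$, a typical $\omega$, and $j$ with $\|H\|_T^2<2^j$. Then
$$\|L^j-H\|_T^2\le5\cdot2^j,\qquad \|(L^j-H)1_{I_{n,j}}\|_T^2\le9\cdot4^{-j}\quad\text{for all }n.\tag{3}$$
For the first bound, there are at most $8^j$ leaders, each contributes at most $4^{1-j}$, and the periods without a leader contribute at most $\|H\|_T^2$. For the second, a leader $b$ chosen during $I_{n,j}$ has $b>n$, so it lasts until the end of $I_{n,j}$. Thus $I_{n,j}$ sees at most two leaders and one wait for a checkpoint.

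Let $G^n$ follow $L^j$ during $I_{n,j}$, for $1\le j\le n$. It is simple. For large $n$ define $j_n$ by $T\in I_{n,j_n}$. Then $j_n\to\infty$, and (3) gives $\|G^n-H\|_T\to0$.

**Step 3: convergence.** Cut time into successive pieces on which $L^j-H^k$ has norm $2^{-j}$. Let $E_{k,J}$ be the event that, for some $j$ with $J\le j\le k/3$, the gain of $L^j-H^k$ moves by $10j2^{-j}$ from its starting value within one of the first $16^j$ pieces, before time $T$.

By Lemma 1(ii) with $r=5j$, the event $E_{k,J}\cap\{k_0\le k\}$ has a simple superhedge of cost at most $\sum_{j\ge J}2^{-j}$. Hence $\overline{\mathbb P}_1(\liminf_kE_{k,J})\le2^{1-J}$. So for typical $\omega$ there is a $J$ such that $\omega\notin E_{k,J}$ for infinitely many $k$.

Take $n$ large, and then such a $k\ge3n$ with $\|H^k-H\|_T\le2^{-n}$. By (3), for $j_n\le j\le n$ the first $16^j$ pieces cover $[0,T]$, and $I_{n,j}\cap[0,T]$ meets at most $18$ of them. Therefore
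$$\big((G^n-H^k)\cdot\omega\big)^*_T\le360\sum_{j\ge j_n}j2^{-j}.$$
The same $k$ can be used for two given values of $n$. So $G^n\cdot\omega$ is uniformly Cauchy on $[0,T]$.

**Step 4: uniqueness.** Let $D^k$ be simple with $\|D^k\|_T\to0$ typically. Lemma 1(ii) shows that $\{\liminf_k(D^k\cdot\omega)_T^*>2rb\}$ has price at most $2^{-r}$, for all $b$ and $r$. Hence this liminf is typically $0$. Apply this to the difference of two approximating sequences. ∎

By uniqueness, the integral is linear and extends the elementary one. It also commutes with stopping, and with multiplication after a stopping time by a variable known at that time. So integrals can be pasted at stopping times.

Let $X=H\cdot\omega$. By Lemma 1(i), $\Gamma_nG^n\to2XH$ in norm and $\Gamma_nG^n\cdot\omega\to X^2-\|H\|^2$. Uniqueness and polarization give the product rule: for $X'=H'\cdot\omega$,
$$XX'=(XH'+X'H)\cdot\omega+\langle H,H'\rangle.\tag{4}$$

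## 3. Limits of pathwise martingales

In Sections 3 and 4, a *martingale* (with no measure mentioned) is a process $c+H\cdot\omega$. Inequalities between processes are meant to hold typically.

If $X^m$ are positive martingales with $X_0^m\le\lambda$, then
$$\overline{\mathbb E}_2\big(\liminf_{t\to\infty}\liminf_mX^m_t\big)\le\lambda.\tag{5}$$
To see this, add $\epsilon$ to the simple approximations of $X^m$ and stop them at $0$. The exceptional null sets cost nothing.

Fix $T$. Let $p(E)$ be the infimum of $X_0$ over positive martingales $X$ with $X_T^*\ge1$ typically on $E$. Stopping at $1$ shows that $p$ is finitely subadditive and, by (5), that
$$\overline{\mathbb P}_2(\liminf_kE_k)\le\sup_kp(E_k).\tag{6}$$
In particular $\overline{\mathbb P}_2\le p$. The doubling argument of Lemma 1(ii), now using (4), gives for every integrand $G$
$$p\big(\|G\|_T\le b,\ (G\cdot\omega)^*_T\ge2rb\big)\le2^{-r}.\tag{7}$$

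A *supermartingale with integrand $H$* is an adapted $[0,1]$-valued $Y$ such that, for each pair of stopping times $\sigma\le\tau\le T$, typically
$$Y_\tau-Y_\sigma\le(H\cdot\omega)_\tau-(H\cdot\omega)_\sigma .$$
All increments of $H\cdot\omega$ are then at least $-1$. It follows that, for integers $r\ge2$,
$$p\big((H\cdot\omega)_T^*\ge r\big)\le1/r,\qquad p\big(\|H\|_T^2\ge16r\big)\le2^{-r}.\tag{8}$$

For the first bound use $1+H\cdot\omega$. For the second, let $N-1$ and $V$ be the increments of $H\cdot\omega$ and $\|H\|^2$ after a stopping time. By (4), $8N-N^2+V$ is a martingale starting at $7$. It reaches $14$ before $N$ reaches $4$ or $V$ reaches $16$, and it is positive until then. Restart at each doubling.

The goal of this section is the following pathwise form of optional decomposition.

**Proposition 3.**

(a) If $X^m$ are positive martingales and $X^1\le1/2$, then $\inf_mX^m$ is a supermartingale.

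(b) An increasing limit of supermartingales is a supermartingale.

### Identifying the integrand

As in quasi-sure superhedging [NN], we recover the integrand from a covariation.

Let $\|G\|_T\le1$ and $X=G\cdot\omega$. For $0\le i\le N$, let $\tau_i$ be the time at which $\|G\|^2$ reaches $i/N$, capped at $T$. Write $\Delta_i$ for the increment over the *cell* $(\tau_{i-1},\tau_i]$.

**Lemma 4.** There are universal constants $\epsilon_N\to0$ such that every supermartingale $Y$ with integrand $H$ satisfies
$$p\Big(\sup_{t\le T}\Big|\sum_{i\ge1:\,\tau_i\le t}\Delta_iX\,\Delta_iY-\langle G,H\rangle_t\Big|>\epsilon_N\Big)\le\epsilon_N .$$

*Proof.* Put $M=H\cdot\omega$ and $R=N^{1/20}$. By (7) and (8), the following hold outside a set with $p=o(1)$:

- $\|H\|_T\le R$ and $M_T^*\le R$;
- $|X-X_{\tau_{i-1}}|\le N^{-1/3}$ on every cell;
- $|M-M_{\tau_{i-1}}|\le N^{-1/5}$ on every cell where $H$ has norm at most $N^{-1/4}$.

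There are at most $R^2N^{1/2}$ other cells. Let $J=(X-X_{\tau_{i-1}})H+(M-M_{\tau_{i-1}})G$ on cell $i$. Then
$$\|J\|_T\le RN^{-1/3}+\big(N^{-2/5}+4R^4N^{-1/2}\big)^{1/2}=O(N^{-3/20}).$$
By (7), $(J\cdot\omega)^*_T\le N^{-1/10}$ outside a further set with $p=o(1)$. By (4),
$$\sum_{i\le n}\Delta_iX\,\Delta_iM-\langle G,H\rangle_{\tau_n}=(J\cdot\omega)_{\tau_n}.$$
The numbers $\Delta_iM-\Delta_iY$ are positive with sum at most $R+1$. So replacing $M$ by $Y$ costs at most $(R+1)N^{-1/3}$. Finally, $\langle G,H\rangle$ changes by at most $RN^{-1/2}$ within a cell. ∎

Choose $N_j$ with $\epsilon_{N_j}\le2^{-j}$. Write $C_t^j(G,Y)$ for the sum in Lemma 4 with $N=N_j$.

**Lemma 5.** Let $Y^k$ be supermartingales that typically converge at all $t\le T$ to an adapted $Y$. There is an integrand $H$ such that, for all $n\ge2$ and all $G$ with $\|G\|_T\le1$,
$$\overline{\mathbb P}_2\Big(\exists j\ge n:\ \big(C^j(G,Y)-\langle G,H\rangle\big)_T^*>2^{-j}\Big)\le(2d+3)2^{-n}.\tag{9}$$

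*Proof.* Let $H^k$ be the integrand of $Y^k$. Let $G_i$ be the $i$th unit vector divided by $1+A$, so that $\|G_i\|_T\le1$. Let $E_k$ be the event that $\|H^k\|_T^2\ge16n$, or that
$$\big(C^j(G',Y^k)-\langle G',H^k\rangle\big)^*_T>2^{-j}$$
for some $n\le j\le k$ and some $G'\in\{G,G_1,\dots,G_d\}$. Then $p(E_k)\le(2d+3)2^{-n}$.

Take a typical $\omega\notin\liminf E_k$. Along a subsequence avoiding $E_k$, $H^k(\omega)$ converges weakly in $L^2([0,T],a\,dA)$ to some $h$ with $\|h\|_T^2\le16n$. Passing to the limit,
$$\big(C^j(G',Y)-\langle G',h\rangle\big)^*_T\le2^{-j}\qquad(j\ge n).$$

In particular, the adapted process $c$ with coordinates $c^i=\limsup_jC^j(G_i,Y)$ equals $\int ah\,(1+A)^{-1}dA$ on this path. Define $H=(1+A)\,a^+\,dc/dA$ on $[0,T]$, using the pseudo-inverse $a^+$ and the left derivative, and $H=0$ afterwards. Then $H$ is adapted, does not depend on $G$ or $n$, and satisfies $\|H-h\|_T=0$. Now (6) gives (9) and shows that $H$ is an integrand. ∎

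### Averaging

Keep $Y$ and $H$ from Lemma 5. Write $\xi_k\rightsquigarrow0$ if for every $\epsilon>0$ there are sets $E_k$ with $p(E_k)\le\epsilon$ such that typically $\limsup_k|\xi_k|1_{E_k^c}\le\epsilon$.

Countably many such sequences have *common exceptional sets*: sets $E_k$ with $p(E_k)\le\epsilon$ such that, typically, all the sequences tend to $0$ along $\{k:\omega\notin E_k\}$. To get them, enumerate the pairs (sequence, tolerance), allot price $\epsilon2^{-n}$ to the $n$th pair, and let $E_k$ be the union over the first $k$ pairs.

Call a sequence of supermartingales $U^k$, with integrands written $H+D^k$, *approximating* if $U^k_\tau-Y_\tau\rightsquigarrow0$ for every stopping time $\tau\le T$. For such a sequence and every integrand $G$,
$$\langle G,D^k\rangle^*_T\rightsquigarrow0.\tag{10}$$

Indeed, suppose first that $\|G\|_T\le1$. Discard the exceptional sets of Lemma 4 for $C^j(G,U^k)$, $n\le j\le k$, and common exceptional sets for all cell endpoints. Along the remaining $k$, for each $j\ge n$,
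$$\limsup_k\langle G,D^k\rangle_T^*\le2^{-j}+\big(C^j(G,Y)-\langle G,H\rangle\big)_T^* .$$
By (9), the right side typically tends to $0$ as $j\to\infty$. For general $G$, stop it at norm $l$, divide by $l$, and take common exceptional sets over $l\in\mathbb N$.

The next lemma is an argument of Banach–Saks type.

**Lemma 6.** Suppose that for every $r$ there are approximating sequences $(U^{i,k})_k$, $1\le i\le r$, with
$$\big(|\langle D^{i,k},D^{l,k}\rangle_T|-1/r\big)^+\rightsquigarrow0\qquad(i\ne l).\tag{11}$$
Then $Y$ is a supermartingale with integrand $H$.

*Proof.* Fix $\sigma\le\tau\le T$ and put $\bar D^k=r^{-1}\sum_iD^{i,k}$. Let $E_k$ be the union of:

- common exceptional sets, of price $1/r$, for (11) and for convergence at $\sigma$ and $\tau$;
- the sets $\{\|H+D^{i,k}\|_T^2\ge16\lceil\sqrt r\rceil\}$, $i\le r$;
- the set $\{\|\bar D^k\|_T\le r^{-1/5},\ (\bar D^k\cdot\omega)^*_T\ge r^{-1/10}\}$.

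By (7) and (8), $\sup_kp(E_k)\to0$ as $r\to\infty$.

Take a typical $\omega\notin\liminf E_k$ with $\|H\|_T^2\le\sqrt r$. For large $k$ with $\omega\notin E_k$ we have $\|\bar D^k\|_T^2=O(r^{-1/2})$, with a universal constant. If $r$ is large, this forces $(\bar D^k\cdot\omega)_T^*<r^{-1/10}$. Averaging the $r$ supermartingale inequalities and letting $k\to\infty$ gives
$$Y_\tau-Y_\sigma\le(H\cdot\omega)_\tau-(H\cdot\omega)_\sigma+2r^{-1/10}.$$
Apply (6) and let $r\to\infty$. ∎

### Proof of Proposition 3

**(a)** Let $Y=\inf_mX^m$. Take a finite set $\pi\ni0$ of stopping times, an integer $k$, and $0<\eta\le1/4$. Define a process $U$ that equals one $X^m$ at a time, switching as follows.

- At each time in $\pi$, it switches to some $X^m\le Y+\eta$, unless it already satisfies this bound.
- Whenever it reaches $\min_{m\le k}X^m+2\eta$, it switches to a minimizer among $X^1,\dots,X^k$.

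By uniform continuity there are typically finitely many switches on $[0,T]$. All jumps are downward, so $U$ is a supermartingale. Also $Y\le U\le\min_{m\le k}X^m+2\eta$, and $U\le Y+\eta$ on $\pi$.

Take $\eta=2^{-k-1}/N_k$. For any choice of the sets $\pi=\pi(k)$, these processes converge to $Y$ at all times. So Lemma 5 provides $H$, and every such sequence is approximating.

Suppose $U^{1,k},\dots,U^{i,k}$ have been constructed. For $l\le i$, let $G^{l,k}$ be $D^{l,k}/k$ stopped at norm $1$. Construct $U^{i+1,k}$ with $\pi(k)$ containing all cell endpoints of the sums $C^k(G^{l,k},\cdot)$.

By (7), (8) and Borel–Cantelli, typically for large $k$ no stopping occurs and $(G^{l,k}\cdot\omega)_T^*\le k$. Then
$$|C^k_T(G^{l,k},U^{i+1,k})-C^k_T(G^{l,k},Y)|\le k2^{-k}.$$
Lemma 4, (9) and Borel–Cantelli now give, typically for large $k$,
$$|\langle D^{l,k},D^{i+1,k}\rangle_T|\le k(k+2)2^{-k}.$$
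So (11) holds and Lemma 6 applies.

**(b)** Let $Y^m\uparrow Y$, take $H$ from Lemma 5, and write the integrand of $Y^m$ as $H+B^m$. Put $Y^0=0$, with integrand $0$. Fix $r$ and start with $U^{1,k}=Y^k$.

Given $i$ approximating sequences, let $\mu_k(t)$ be the largest $m\le k$ such that
$$\langle B^{m'},D^{l,k}\rangle^*_t<2^{-m'-1}/r\qquad\text{for all }1\le m'\le m,\ l\le i .$$
Put $U_t^{i+1,k}=Y_t^{\mu_k(t)}$. The index $\mu_k$ decreases in $t$, and $Y^m$ increases in $m$. So each of the finitely many switches is a downward jump, and $U^{i+1,k}$ is a supermartingale.

By (10), $\mu_k(T)\to\infty$ off common exceptional sets of arbitrarily small price. Hence the new sequence is approximating. Each index $m$ is used on a single interval. So when $\mu_k(T)\ge1$,
$$|\langle D^{i+1,k},D^{l,k}\rangle_T|\le\sum_{m\ge1}2^{-m}/r=1/r.$$
Again Lemma 6 applies. ∎

By pasting integrands over the intervals $(T-1,T]$, $T\in\mathbb N$, Proposition 3 extends to all bounded stopping times. By scaling, part (a) applies whenever $X^1$ is bounded.

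## 4. Proof of Theorem A

The next lemma handles the infinite horizon. Its betting argument is the one behind Lévy's zero-one law in [SVT].

**Lemma 7.** Let $F_m\uparrow F$, and let $X^m$ be bounded positive martingales with $\liminf_tX^m_t\ge F_m$ typically. Then typically $\liminf_t\liminf_mX_t^m\ge F$.

*Proof.* A positive martingale is typically bounded on $[0,\infty)$: stop it at a high level and use (5). The usual upcrossing strategies then show that it typically converges.

Let $Y=\inf_{m\ge n}X^m$ and fix rationals $0<\alpha<\beta$. At the first integer time at which $Y<\alpha$, invest all capital in $1+X^m$, for some $m\ge n$ with $X^m<\alpha$. Sell when $X^m$ reaches $\beta$, and repeat. The resulting positive martingale is unbounded on $\{\liminf_{l\in\mathbb N}Y_l<\alpha<\beta<F_n\}$. Hence typically $\liminf_{l\in\mathbb N}Y_l\ge F_n$.

By Proposition 3(a), there is a positive martingale $M$ with
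$$Y_q\ge Y_{\lceil q\rceil}-(M_{\lceil q\rceil}-M_q)\quad\text{for all rational }q.$$
Since $M$ converges and $Y$ is upper semicontinuous in $t$, we get $\liminf_tY_t\ge F_n$. Let $n\to\infty$. ∎

For $F:\Omega\to[0,1]$, let $\Phi(F)$ be the infimum of $X_0$ over $[0,1]$-valued martingales with $\liminf_tX_t\ge F$ typically. By (5), $\overline{\mathbb E}_2\le\Phi$.

**Step 1: continuity from below.** Let $F_m\uparrow F$. Choose hedges $X^m$ of $F_m$ with $X_0^m\le\Phi(F_m)+1/m$. By both parts of Proposition 3, $Y=\sup_n\inf_{m\ge n}X^m$ is a supermartingale, with some integrand $H$. The martingale $Y_0+H\cdot\omega$ dominates $Y$ at rational times. Stopped at $1$, it hedges $F$ by Lemma 7.

Thus $\Phi(F)=\lim\Phi(F_m)$. Taking $F_m=F$ shows that the infimum defining $\Phi$ is attained.

**Step 2: Choquet's argument.** Let $F\le1$ be upper semianalytic with $\Phi(F)>\lambda$. The set
$$\Lambda=\{(\omega,y):0\le y<F(\omega)\}\cup(\Omega\times\{0\})$$
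is analytic, so it is the image of a continuous map $\phi$ on $\mathbb N^{\mathbb N}$. For $B\subseteq\mathbb N^{\mathbb N}$ put $F_B(\omega)=\sup\{y:(\omega,y)\in\phi(B)\}$, with $\sup\emptyset=0$.

By Step 1 we can choose $n_1,n_2,\dots$ successively so that the sets $B_l=\{x:x_i\le n_i\text{ for }i\le l\}$ satisfy $\Phi(F_{B_l})>\lambda$. The set $C=\phi(\bigcap_lB_l)\subseteq\Lambda$ is compact. Every neighbourhood of $C$ contains some $\phi(B_l)$, because any sequence $x^l\in B_l$ has a subsequence converging to a point of $\bigcap_lB_l$.

**Step 3: discretization.** Fix $n$. Choose a grid $0=t_0<\dots<t_N=n$, of mesh at most $1/n$, on whose cells all paths from $C$ oscillate by at most $1/n$. Let $V$ be the compact set of sequences $x_0=0,x_1,\dots,x_N$ with $|x_i-x_{i-1}|\le4/n$. The function
$$g(x)=\sup\{y:(\omega',y)\in C,\ |x_i-\omega'_{t_i}|\le1/n\text{ for all }i\}$$
is upper semicontinuous on $V$. Sion's minimax theorem, applied to probability measures on $V$ and continuous bets $h_i(x_0,\dots,x_i)$, gives
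$$\inf_h\max_{x\in V}\Big(g(x)-\sum_ih_i^\top(x_{i+1}-x_i)\Big)=\max_{\mu}\int g\,d\mu=:\lambda_n ,$$
where $\mu$ ranges over martingale laws on $V$. Let $\mu_n$ be a maximizer.

Start with capital $\lambda_n+2/n$ and use $1/n$-optimal bets at the grid times. Stop for good if the path moves by $4/n$ from its value at the start of a cell. The capital stays positive, since each of its values is the terminal value for some stopped sequence in $V$.

Paths within $1/n$ of a path from $C$ on $[0,n]$ are never stopped, and on them the final capital is at least $g+1/n$. So this strategy hedges $F_{B_l}$ for large $l$. Therefore $\lambda\le\lambda_n+2/n$.

**Step 4: the limit measure.** Under $\mu_n$, stop the sequence at the first $i$ such that no path from $C$ is within $1/n$ of all of $x_0,\dots,x_i$. This preserves the martingale property and the value of $g$. Interpolate linearly and keep the path constant after time $n$.

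The resulting paths lie within $O(1/n)$ of the relatively compact set of stopped paths from $C$. Hence the joint laws of the path and $g$ are tight. Any weak limit is carried by $C\cup(\Omega\times\{0\})\subseteq\Lambda$.

Its first marginal $P$ is a martingale measure. Indeed, the paths are uniformly bounded on compact time intervals, and the martingale identities against bounded continuous test functions hold up to $O(1/n)$. Finally, $\mathbb E_PF\ge\liminf\lambda_n\ge\lambda$.

Thus $\Phi(F)\le\sup_P\mathbb E_PF$. Together with (1), this proves Theorem A for bounded $F$. For general $F$, hedge $F\wedge m$ by a bounded martingale with initial capital at most $\sup_P\mathbb E_PF$, and apply Lemma 7 and (5). ∎

## 5. Proof of Theorem B

From now on "martingale" has its usual probabilistic meaning. We use [V12, Theorem 5.1], with $\langle\omega\rangle$ the quadratic variation defined there. It gives two facts.

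- Outside a $\overline{\mathbb P}_0$-null set, paths are *regular*: $\langle\omega\rangle$ is continuous and has the same intervals of constancy as $\omega$. Then $\omega=\psi\circ\langle\omega\rangle$ for a continuous normalized path $\psi$.
- $\overline{\mathbb P}_0(\psi\in U,\ \langle\omega\rangle_\infty=\infty)=W(U)$ for Borel $U$.

Assume $F\le1$ and $\sup_P\mathbb E_PF<\lambda<1$. By Theorem A, $F$ is superhedged by $Y=\liminf_m\liminf_kK^{m,k}$, where the $K^{m,k}\in\mathcal K_\lambda$ are stopped at $1$.

Put $\theta_i(u)=t_i+(t_{i+1}-t_i)u/(1+u)$. For a path $x$ on $[0,t_i]$ and $b\in\Omega$, let $x\star b$ continue $x$ with the value $x_{t_i}+b_u$ at time $\theta_i(u)$. Let $b\oplus_ub'$ be $b|_{[0,u]}$ followed by the increments of $b'$.

**Step 1: a Brownian majorant.** We claim that there is a Borel $\xi(x,b)\in[0,1]$ with $\int\xi(x,\cdot)\,dW=Y_{t_i}(x)$ and
$$Y_{\theta_i(u)}(x\star b)\le\int\xi(x,b\oplus_ub')\,W(db')\quad\text{for all }x,b,u.\tag{12}$$

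Under $W$, the process $K^{m,k}_{\theta_i(u)}(x\star b)$ is a bounded martingale in $u$. Let $\xi^{m,k}$ be its terminal value. Let $\xi^m$ be a weak $L^2(W)$ cluster point of $(\xi^{m,k})_k$ with least integral, and let $\xi$ be such a cluster point of $(\xi^m)_m$. These choices are made in a compact metrizable set, so they can be made Borel in $x$ by the Kuratowski–Ryll-Nardzewski theorem. Take a jointly Borel version of $\xi$. Its integral is $Y_{t_i}(x)$.

By Mazur's lemma and Doob's inequality, the continuous martingale generated by $\xi$ almost surely dominates the left side of (12) for all $u$. By the strong Markov property, the right side is the optional projection of $\xi$, so it is indistinguishable from that martingale.

Hence the pairs $(x,b)$ for which (12) fails at some $u$ form an analytic set with $W$-null sections. By the first reflection theorem [K, 35.10, with 29.26], it lies in a Borel set with null sections. Redefine $\xi=1$ on this Borel set. If (12) failed at $(x,b,u)$, then every $(x,b\oplus_ub')$ lies in the set, so the right side is now $1$. This proves the claim.

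**Step 2: one period.** Let $S$ be a process of Vovk's form that superhedges $\{\psi\in U,\langle\omega\rangle_\infty=\infty\}$. Continue a regular path after time $t$ by Brownian motion, as in [V12, Section 11]. Then $S$ is a supermartingale, so
$$S_t(\omega)\ge W\{b':\psi\oplus_{\langle\omega\rangle_t}b'\in U\}.$$

Let $(U_n)$ be a countable algebra generating the Borel sets, and let $\delta>0$. A monotone class argument gives Borel $q_n(x)\ge0$ with
$$\xi(x,\cdot)\le\sum_nq_n(x)1_{U_n},\qquad\sum_nq_n(x)W(U_n)\le Y_{t_i}(x)+\delta/2.$$
Combine these coefficients with superhedges of the $U_n$, chosen from a countable family of nearly optimal ones. We obtain a process $\sum_nc_n(x)K^n$, with fixed positive simple $K^n$ starting at $1$ and Borel $c_n\ge0$. It costs at most $Y_{t_i}(x)+\delta$. By (12), on regular paths it dominates $Y_{\theta_i(\langle\omega\rangle_t)}(x\star\psi)$ at every time $t$.

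**Step 3: all periods.** Outside a $\overline{\mathbb P}_0$-null set, all shifted paths $\omega_{t_i+\cdot}-\omega_{t_i}$ are regular. Let $\psi_i$ be their normalized paths and $a_i$ their quadratic variations over period $i$. Define $\hat\omega$ by
$$\hat\omega_{\theta_i(u)}=\omega_{t_i}+\psi_i(u\wedge a_i).$$
Consider the path that runs through each $\psi_i|_{[0,a_i]}$ at constant speed during period $i$. Both $\omega$ and $\hat\omega$ arise from it by time changes fixing the dates. So $F(\hat\omega)=F(\omega)$.

In period $i$, apply Step 2 to the shifted path, with $x=\hat\omega|_{[0,t_i]}$ and $\delta=\epsilon2^{-i-1}$, and add cash $\delta$. Start with $\lambda+\epsilon$, and at each date invest the whole capital in a multiple of this portfolio.

By induction, the capital at $t_i$ is at least $Y_{t_i}(\hat\omega)+\epsilon2^{-i}$. Here we use that $Y(\hat\omega)$ is constant on $[\theta_i(a_i),t_{i+1}]$. At each time in period $i$, the capital is at least $Y_{t'}(\hat\omega)$ for some $t'\ge t_i$. Its limit inferior is therefore at least $F(\omega)$.

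**Step 4: separate accounts.** Vovk's form allows no transfers between accounts, so we must regroup. The growth factor of period $i$ is a countable convex combination of positive simple processes starting at $1$, with weights known at $t_i$.

Lay these weights out as consecutive intervals in $[0,1)$. Cut $[0,1)$ into deterministic pieces of lengths $\gamma_{i,0},\gamma_{i,1},\dots>0$, with $\gamma_{i,0}=1-2^{-i-1}$. Each piece meets finitely many intervals. So the factor equals $\sum_l\gamma_{i,l}K^{i,l}$, where $K^{i,l}$ is positive, simple, starts at $1$ and trades only in period $i$. Then
$$\prod_i\sum_l\gamma_{i,l}K_t^{i,l}=\sum_{(l_i)}\Big(\prod_i\gamma_{i,l_i}\Big)\prod_iK_t^{i,l_i},$$
where the sum is over the countably many sequences that are eventually $0$. This is a process of Vovk's form, so $\overline{\mathbb E}_0(F)\le\lambda+\epsilon$. ∎

## 6. Proof of Theorem C

We take $d=1$; for larger $d$, keep the other coordinates constant. The proofs also apply to strategies for the right-continuous filtration used in [BKPT].

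Divide an interval $[u,u']$ into *slots* $[u_m,u_{m+1}]$, where $u_m=u'-2^{-m}(u'-u)$ and $m\ge0$. Its *zigzag* is
$$X_t=\sum_m(-1)^m(\omega_{t\wedge u_{m+1}}-\omega_{t\wedge u_m}),\qquad t<u'.$$
If the path moves in only finitely many slots, $X_{u'}$ is defined too.

A *shape* is a Brownian path stopped at $\pm1$, run on the clock $s/(1-s)$, and multiplied by its final sign. We rescale its time interval to fit a slot. A shape multiplied by an independent fair sign is a continuous martingale.

**Lemma 8.** Let $K$ be a $[0,1]$-valued simple capital process. Let $\alpha,\beta>0$ be dyadic rationals, let $\epsilon>0$, and let the path up to $u$ be given. Let $\xi_m$ be shapes and $\varepsilon_m$ fair signs, all independent. There are dyadic $\ell_m\ge0$, Borel functions of the path up to $u_m$, such that the continuation with increments $\varepsilon_m\ell_m\xi_m$ on slot $m$ has the following properties.

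- Almost surely, only finitely many $\ell_m$ are nonzero.
- $X$ stays in $[-\alpha,\beta]$ and almost surely ends at $-\alpha$ or $\beta$.
- $\mathbb E[K_{u'}X_{u'}]\le\epsilon$.

*Proof.* Choose a power of two $\delta\le\epsilon/2$ of which $\alpha$ and $\beta$ are multiples. Let $h_m$ be the position of $K$ just before $u_m$ (zero if $u_m=0$). Call slot $m$ *disturbed* if the position during it is not constantly $h_m$.

If $X$ has not reached an endpoint and $(-1)^mh_m\le0$, put $\ell_m=\delta2^{-j}$, where $j$ is the number of earlier disturbed slots. Otherwise put $\ell_m=0$. The grids are nested, so $X$ never overshoots an endpoint.

The price is a martingale with the same quadratic variation as the bounded martingale $X$. It therefore extends continuously to $u'$ almost surely. On the resulting path $K$ trades finitely often, so only finitely many slots are disturbed. After the last of them, at least every second slot carries a step of one fixed size, until $X$ reaches an endpoint. By continuity, this takes finitely many slots.

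Finally, $\mathbb E[K_{u'}X_{u'}]=\sum_m\mathbb E[\Delta_mK\,\Delta_mX]$. An undisturbed slot contributes $(-1)^mh_m\ell_m^2\le0$. The disturbed slots contribute at most $\sum_j\delta2^{-j}\le\epsilon$ in total. ∎

### Part (a)

Use the zigzag of $[0,1]$ and put
$$U=\{\omega:\ X_t>1\text{ and }\min_{[0,t]}X>-\eta\text{ for some }t<1\}.$$
This set is open. The processes $\eta+X_{t\wedge u_k}$, stopped at $0$ or $1$, show that $\overline{\mathbb P}_1(U)\le\eta$.

Suppose $S=\sum K^n$ superhedges $U$ with $S_0<1$. Let $R$ be a tail of the sum with $R_0\le\epsilon$, and let $K$ be the remaining finite sum, stopped at $1$. Then $K_1+R_1\ge1$ on $U$.

Apply Lemma 8 with a fixed dyadic $\alpha<\eta$ and $\beta=2$. The event $\{X_1=2\}$ is contained in $U$, and conditioning on it has density $1+X_1/\alpha$. Hence
$$1\le\mathbb E[(K_1+R_1)(1+X_1/\alpha)]\le S_0+\epsilon/\alpha+\epsilon(1+2/\alpha).$$
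This is false for small $\epsilon$. ∎

### Part (b)

For $s\ge1$, let *block* $s$ be $[2^{-s},2^{1-s}]$, with zigzag $X^s$. Note that larger $s$ means earlier time. The block has *outcome* $w\in\{\pm1\}$ if the path moves in only finitely many of its slots, $|X^s|\le2^{-s}$, and $X^s$ ends at $w2^{-s}$.

A finite or infinite sequence of signs is *admissible* if $w_1+\dots+w_i\ge i/3$ for every $i$. Equivalently, if a plus scores $1$ and a minus scores $-2$, all partial scores are positive. Initial segments and concatenations of admissible sequences are admissible.

Let $E$ be the Borel set of paths such that:

- on every block the path either is constant or has an outcome;
- infinitely many blocks have outcomes;
- the outcomes, listed by increasing $s$, form an admissible sequence.

**The upper bound.** Start with capital $\epsilon$. On each block $s\le n$, multiply the capital by $1+2^sX^s/3$, following only the first $k$ slots and stopping at $0$. On $E$, as $k\to\infty$, the final capital tends to
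$$\epsilon\prod_{j\le i}(1+w_j/3)\ge\epsilon(32/27)^{i/3},$$
where $i$ is the number of outcomes among the first $n$ blocks. This tends to infinity with $n$, so $\overline{\mathbb P}_2(E)=0$.

**The lower bound.** Suppose that $K^k\in\mathcal K_\lambda$, stopped at $1$, satisfy $\liminf_kK_1^k\ge1$ on $E$, with $\lambda<1$. Fix $\epsilon_0>0$ with $\lambda+3\epsilon_0<1$.

**Step 1: plans.** Give each block $s$ independent noise $\zeta_s$, consisting of shapes $\xi_{s,m}$ and a uniform variable, all independent. A *move* at $s$ is a Borel function of $(\zeta_{s'})_{s'\ge s}$ whose values are finitely supported dyadic sequences $(c_m)$. It produces the increments $c_m\xi_{s,m}$ on the slots of block $s$.

A *fair pair* consists of moves $c^+$ and $c^-$ that almost surely produce the outcomes $+1$ and $-1$. We require that choosing between them by an independent fair coin gives a martingale on the block, conditionally on $(\zeta_{s'})_{s'>s}$.

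Moves take countably many values. So the fair pairs at $s$ are separable for the metric given by the probability of disagreement. Fix a countable dense set $\mathbb D_s$ of them.

A *plan* $z$ assigns an element of $\mathbb D_s\times\{\pm\}$ to each $s$ in some set of positions, its support. It produces a random path $\omega_z$ that uses the indicated moves and is constant elsewhere. The expected squared oscillation on block $s$ is $O(4^{-s})$, so $\omega_z\in\Omega$ almost surely.

Put $v_k(z)=\mathbb E K_1^k(\omega_z)$. This is a Borel function of $z$ for the product topology. Write $y+z$ for the union of two plans when the support of $y$ lies below that of $z$. If $z$ is supported above $s$, then
$$v_k((s,c,+)+z)+v_k((s,c,-)+z)=2v_k(z)\qquad(c\in\mathbb D_s),\tag{13}$$
$$\inf_{c\in\mathbb D_s}v_k((s,c,+)+z)\le v_k(z).\tag{14}$$

Identity (13) is the martingale property. For (14), apply Lemma 8 on block $s$ with $\alpha=\beta=2^{-s}$. Given all the shapes and the earlier noise, the zigzag is still a martingale at slot endpoints, so the outcome is a fair sign. We can therefore use the uniform variable to sample $(\varepsilon_m\ell_m)$ conditionally on this noise and on each outcome. This gives a fair pair. Conditioning on outcome $+1$ has density $1+2^sX^s$, so the pair's plus move has value at most $v_k(z)+2^s\epsilon$. Now approximate the pair within $\mathbb D_s$.

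Restricting $z$ to the positions above $s$ stops $\omega_z$ at time $2^{-s}$. By continuity of $K^k$,
$$v_k(z|_{(s,\infty)})\to K_0^k\le\lambda\qquad(s\to\infty).\tag{15}$$

**Step 2: a category argument.** Call a plan admissible if its signs are. Let $\mathcal Z$ be the set of infinite concatenations of nonempty finite admissible plans. For $z\in\mathcal Z$ we have $\omega_z\in E$ almost surely. So
$$\kappa(z)=\min\{n:\ v_k(z)\ge1-\epsilon_0\text{ for all }k\ge n\}$$
is a finite Borel function on $\mathcal Z$.

For increasing $f:\mathbb N_0\to\mathbb N$, a plan with support $s_1<s_2<\cdots$ is *$f$-sparse after $n$* if $s_1>n$, $s_1\ge f(n)$, and $s_{i+1}\ge f(s_i)$ for all $i$. For a finite admissible plan $\sigma$, let $\max\sigma$ be its largest position, or $0$ if it is empty. Put
$$[\sigma,f]=\{\sigma+z:\ z\in\mathcal Z\text{ is $f$-sparse after }\max\sigma\}.$$

These nonempty sets form a base of a topology on $\mathcal Z$. Indeed, if two of them meet, their intersection contains the set with the longer stem and the maximum of the two functions, and that set contains all their common points. This topology is finer than the product topology. It is a variant of Hechler's topology, and the rank argument below is modelled on [BD].

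Borel sets have the Baire property. So there is an intersection $\Xi=\bigcap_nO_n$ of dense open sets on which $\kappa$ is locally constant. We need the following fact.

> (G) For all $f$ and $N$ there are nonempty finite admissible plans $\rho_1,\rho_2,\dots$ such that $\rho_1+\rho_2+\cdots$ is $f$-sparse after $N$, and $\sigma+\rho_l+\rho_{l+1}+\dots\in\Xi$ for every $l$ and every finite admissible $\sigma$ below $\rho_l$.

To prove (G), start with any $\rho_1$ that is $f$-sparse after $N$, and put $f_1=f$. There are countably many requirements $(\sigma,l,n)$. Treat each at some stage $M\ge l$. If $\sigma$ lies below $\rho_l$, the set $[\sigma+\rho_l+\dots+\rho_M,f_M]\cap O_n$ contains a basic set $[\sigma+\rho_l+\dots+\rho_{M+1},f_{M+1}]$, with $\rho_{M+1}$ nonempty and admissible and $f_{M+1}\ge f_M$. This defines the next stage and meets the requirement.

Call $\sigma$ *deciding* if there are $f_\sigma$ and $k_\sigma$ such that $\kappa=k_\sigma$ on $[\sigma,f_\sigma]\cap\Xi$. By (G), $\Xi$ meets every $[\emptyset,f]$. So for every $f$, some deciding plan is $f$-sparse after $0$.

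Let $\mathcal R$ be the smallest family of finite sets with two properties:

- it contains the supports of the deciding plans;
- it contains $S$ whenever it contains $S\cup\{s\}$ for infinitely many $s$.

Then $\emptyset\in\mathcal R$. To see this, choose $f$ such that $S\cup\{s\}\notin\mathcal R$ whenever $S\subseteq[1,n]$, $S\notin\mathcal R$ and $s\ge f(n)$. If $\emptyset\notin\mathcal R$, then by induction no $f$-sparse set lies in $\mathcal R$, a contradiction.

**Step 3: reaching a deciding plan at almost no cost.**

> **Claim.** Let $S\in\mathcal R$, $n\ge\max S$ and $\epsilon>0$, and let $f$ be increasing. There are $N\ge n$ and a finite set $\Sigma$ of deciding plans whose supports begin with $S$, with the following property. For every $k$ and every plan $z$ supported above $N$, there are $\sigma\in\Sigma$ and a finite admissible $\rho$ such that, with $\sigma'$ the part of $\sigma$ above $S$:
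>
> - $\sigma'+\rho$ is supported in $(n,N]$ and is $f$-sparse after $n$;
> - $\rho$ is $f_\sigma$-sparse after $\max\sigma$;
> - $v_k(\sigma'+\rho+z)\le v_k(z)+\epsilon$.

We use induction on the generation of $\mathcal R$. If $S$ is the support of a deciding plan $\sigma$, take $N=n$, $\Sigma=\{\sigma\}$ and $\rho=\emptyset$.

Now suppose that the claim holds for $S\cup\{s\}$ for infinitely many $s$. Fix an integer $r>4/\epsilon$, and put $N_0=n$ and $f_1=f$. For $j=1,\dots,r$, do the following.

1. Choose $|S|+3$ *padding positions*, followed by a position $s_j$ for which the claim holds for $S\cup\{s_j\}$. Choose them so that together they are $f_j$-sparse after $N_{j-1}$.
2. Apply the claim to $S\cup\{s_j\}$, with parameters $s_j$, $\epsilon/8$ and $f_j$. This gives $N_j$ and $\Sigma_j$.
3. Let $f_{j+1}$ be the maximum of $f_j$ and the $f_\sigma$, $\sigma\in\Sigma_j$.

Put $N=N_r$ and $\Sigma=\bigcup_j\Sigma_j$.

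Given $k$ and $z$, put $z_r=z$ and try $j=r,r-1,\dots$ in turn. Applied to $z_j$, the induction hypothesis gives $\sigma_j\in\Sigma_j$ and $\rho_j$ such that
$$y_j=\sigma_j|_{(s_j,\infty)}+\rho_j+z_j\quad\text{satisfies}\quad v_k(y_j)\le v_k(z_j)+\epsilon/8 .$$
If adding the entry of $\sigma_j$ at $s_j$ raises $v_k$ by at most $\epsilon/2$, stop.

Otherwise add that entry with the opposite sign. By (13), this lowers $v_k$ by more than $\epsilon/2$. By (14), we can then fill the padding positions with plus signs at a total cost of at most $\epsilon/8$. Call the result $z_{j-1}$. It is supported above $N_{j-1}$, and
$$v_k(z_{j-1})\le v_k(z_j)-\epsilon/4 .$$
The part added to $z_j$ is admissible. Indeed, the padding scores $|S|+3$, the reversed entry scores at least $-2$, the partial scores of $\sigma_j|_{(s_j,\infty)}$ are at least $-(|S|+1)$, and $\rho_j$ is admissible.

Since $0\le v_k\le1$ and $r>4/\epsilon$, we stop at some $j$. Take $\sigma=\sigma_j$, and let $\rho$ be $\rho_j$ followed by the parts added in the failed attempts. The sparsity conditions follow from the choice of the functions $f_j$. The total increase of $v_k$ is at most $5\epsilon/8$. This proves the claim.

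**Step 4: conclusion.** Apply the claim with $S=\emptyset$, $n=0$ and $\epsilon=\epsilon_0$. Put $k=\max_{\sigma\in\Sigma}k_\sigma$ and $f=\max_{\sigma\in\Sigma}f_\sigma$.

Take the plan from (G) for this $f$ and $N$. By (15), one of its tails $z=\rho_l+\rho_{l+1}+\cdots$ has $v_k(z)\le\lambda+\epsilon_0$. The claim gives $\sigma$ and $\rho$ with $\sigma+\rho+z\in[\sigma,f_\sigma]\cap\Xi$. Since $k\ge k_\sigma$,
$$1-\epsilon_0\le v_k(\sigma+\rho+z)\le\lambda+2\epsilon_0 .$$
This contradicts the choice of $\epsilon_0$. Hence $\overline{\mathbb P}_1(E)=1$. ∎
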